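\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\hf}{\tfrac12}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Van Hamme's supercongruence (A.2) modulo $p^6$]{Van Hamme's supercongruence (A.2) modulo $p^6$ and Hecke $L$-values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McCarthy and Osburn proved Van Hamme's $p$-adic analogue of a series of Ramanujan modulo $p^3$, and the modulus has since been raised to $p^5$. We determine the truncated series modulo $p^6$ for every prime $p\ge 7$. The new term is the algebraic part of a critical value of a Hecke $L$-function of $\mathbb{Q}(i)$, whether $p$ splits or is inert. We also find the corresponding term in Swisher's extension of the congruence to prime powers.
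\end{abstract}

\maketitle

\section{Introduction}

Among the results which Ramanujan sent to Hardy in 1913 is the evaluation
\[
\sum_{k=0}^{\infty}(4k+1)\binom{-\frac12}{k}^5=\frac{2}{\Gamma(\frac34)^4}.
\]
For an odd prime $p$ and $x>0$, put
\[
S(x):=\sum_{0\le k<x}(4k+1)\binom{-\frac12}{k}^5,\qquad
\gamma_p:=\begin{cases}-p\,\Gamma_p(\frac14)^4&\text{if } p\equiv1\pmod 4,\\[2pt]
-\frac{p^3}{16}\Gamma_p(\frac14)^4&\text{if } p\equiv3\pmod 4,\end{cases}
\]
where $\Gamma_p$ is the $p$-adic Gamma function, and write $S_r:=S(p^r/2)$. Entry (A.2) in Van Hamme's list of conjectures \cite{VH} says that $S_1\equiv\gamma_p\pmod{p^3}$. This is the main theorem of McCarthy and Osburn \cite{MO}. For $p>5$ it is now known that
\begin{equation}\label{known}
S_1\equiv\gamma_p \pmod{p^5}.
\end{equation}
The case $p\equiv 1\pmod 4$ is due to Swisher \cite{Sw}. The other case was conjectured, and proved modulo $p^4$, by Liu \cite{Li}, and was settled by Wei \cite{We}. Swisher's conjecture (A.3) extends (A.2) to prime powers:
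\begin{equation}\label{A3}
\begin{aligned}
S_r&\equiv\gamma_pS_{r-1}\pmod{p^{5r}}&&\text{if } p\equiv 1\pmod 4,\ r\ge1,\\
S_r&\equiv p^4S_{r-2}\pmod{p^{5r-2}}&&\text{if } p\equiv 3\pmod 4,\ r\ge2.
\end{aligned}
\end{equation}

Our aim is to find the next term in \eqref{known} and \eqref{A3}. For the series with cubes in place of fifth powers, Sun \cite{Su} showed that the next term is an Euler number. Here it is an elliptic analogue of such a number. Let $\varpi:=2\int_0^1(1-t^4)^{-1/2}dt$. For $n\equiv 2\pmod 4$, consider the Hecke $L$-function and its normalized values
\[
L_n(z):=\sum_{\substack{\alpha\in\Z[i]\\ \alpha\equiv 1\ (2+2i)}}\frac{\bar\alpha^{\,n}}{|\alpha|^{2z}},\qquad
\LL(n,r):=\frac{\pi^r}{\varpi^n}L_n(n-r).
\]
Throughout, $c_k:=4^{-k}\binom{2k}{k}$, $h:=\frac{p-1}{2}$ and $m:=\lfloor p/4\rfloor$. For $p\ge 7$ we define
\begin{align*}
\lambda_p&:=\frac{\LL(p-3,1)}{2c_m}&&\text{if } p\equiv1\pmod 4,\\
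\lambda_p&:=\frac{\LL(p-1,2)}{c_m},\quad \lambda_p^*:=\frac{\LL(p+3,4)}{2c_m}&&\text{if } p\equiv3\pmod 4.
\end{align*}
These are $p$-integral rational numbers, which can be computed from Lemma \ref{Lvalues}. For instance, $\lambda_7=\frac1{12}$, $\lambda_7^*=\frac1{120}$, $\lambda_{11}=\frac{13}{7560}$ and $\lambda_{13}=\frac{11}{33600}$.

\begin{theorem}\label{main}
Let $p\ge7$ be a prime. Then
\[
\sum_{k=0}^{\frac{p-1}{2}}(4k+1)\binom{-\frac12}{k}^5\equiv\gamma_p-p^5\lambda_p\pmod{p^6}.
\]
\end{theorem}

\begin{theorem}\label{tower}
Let $p\ge 7$ be a prime. If $p\equiv1\pmod 4$ and $r\ge1$, then
\[
S_r\equiv\gamma_pS_{r-1}-p^{5r}\lambda_p\pmod{p^{5r+1}}.
\]
If $p\equiv3\pmod 4$ and $r\ge2$, then
\[
S_r\equiv p^4S_{r-2}+\frac{p^{5r-2}}{16}\,\Gamma_p(\tfrac14)^4\lambda_p^*\pmod{p^{5r-1}}.
\]
\end{theorem}

So for a given $p\ge7$, the modulus in \eqref{A3} is best possible either for every $r$ or for none, and one $L$-value decides which. The first step toward both theorems is an identity valid for all truncations. Put
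\[
S^*(x):=\sum_{0\le k<x}(4k+1)(8k^2+4k+1)\binom{-\frac12}{k}^5,\qquad
E(x):=\lceil x\rceil^5\binom{-\frac12}{\lceil x\rceil}^5 .
\]

\begin{theorem}\label{exact}
Let $p$ be an odd prime. There are power series $F,F^*\in\Z_p[[X]]$ such that, for all positive $x\in\frac12\Z$ and with $x':=(-1)^{2x}px$, the following hold. If $p\equiv1\pmod 4$, then
\[
S(px)=\gamma_pS(x)+p^5E(x)F(x').
\]
If $p\equiv3\pmod 4$, then
\begin{align*}
S(px)&=\gamma_pS^*(x)+p^5E(x)F(x'),\\
S^*(px)&=p^4\gamma_p^{-1}S(x)+p^5E(x)F^*(x').
\end{align*}
\end{theorem}

Section 2 collects what we need about $\Gamma_p$ and the lemniscatic functions. Theorem \ref{exact} is proved in Section 3. In Section 4 we compute $F(0)$ and $F^*(0)$ modulo $p$, which gives Theorems \ref{main} and \ref{tower}. Guillera's conjectural expansions of other Ramanujan-like series \cite{Gu} suggest that these two constants are themselves $p$-adic $L$-values. We identify them only modulo $p$. We also do not know whether $p\nmid\lambda_p$ for infinitely many $p$.

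\section{Preliminaries}

Background for this section can be found in \cite{Ba}, \cite{Ro} and \cite{WW}. We write $(z)_n:=z(z+1)\cdots(z+n-1)$, and $[u^n]f$ for the coefficient of $u^n$ in $f$. A terminating case of Whipple's well-poised ${}_4F_3(-1)$ sum \cite[\S4.4]{Ba} is
\begin{equation}\label{whipple}
\sum_{j=0}^n(-1)^j\,\frac{a+2j}{a}\,\frac{(a)_j(b)_j(-n)_j}{j!\,(1+a-b)_j(1+a+n)_j}=\frac{(1+a)_n}{(1+a-b)_n}.
\end{equation}
The function $\Gamma_p:\Z_p\to\Z_p^\times$ is continuous, has $\Gamma_p(0)=1$, and satisfies
\begin{align}
(z)_n&=(-1)^n\frac{\Gamma_p(z+n)}{\Gamma_p(z)}\prod_{0\le j<n,\ p\mid z+j}(z+j),\label{poch}\\
\Gamma_p(z)\Gamma_p(1-z)&=(-1)^{z_0},\quad\text{where } z_0\equiv z\ (\mathrm{mod}\ p),\ 1\le z_0\le p.\label{reflect}
\end{align}

\begin{lemma}\label{gamma}
Let $a,b\in\Z_p$. On $p\Z_p$, the function $\Gamma_p(a+X)/\Gamma_p(b+X)$ is given by a unit of $\Z_p[[X]]$. If $b=1$ and $a\equiv j+1\pmod p$ with $0\le j<p$, then this unit is congruent to $\pm(1+X)_j$ modulo $(p,X^{p-1})$.
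\end{lemma}

\begin{proof}
We may assume that $b=1$. If $a=j+1+pl$ with $l\in\mathbb{N}$, the quotient is the polynomial $\pm\prod_{0<n<a,\,p\nmid n}(X+n)$, which is $\pm(1+X)_j(X^{p-1}-1)^l$ modulo $p$. In general, approximate $a$ by such integers and pass to a subsequence along which every coefficient converges.
\end{proof}

Now let $\Lambda:=\varpi\Z[i]$, the lattice with invariants $g_2=4$ and $g_3=0$. Put $\omega:=(1+i)\varpi/2$ and $\eta(b):=\pi\bar b/\varpi^2$. Let $M$ be the Weierstrass sigma function of $\Lambda$, and let
\[
N(u):=e^{-\eta(\omega)u}\frac{M(u+\omega)}{M(\omega)},\qquad s:=\frac MN,\qquad Z:=\frac{N'}{N}.
\]
Then $s$ is the lemniscate sine, and the following facts are classical. We have $M(iu)=iM(u)$, $N(iu)=N(u)$ and
\begin{equation}\label{ode}
s'^2=1-s^4,\qquad s''=-2s^3,\qquad Z'=s^2.
\end{equation}
For $b\in\Lambda$, the functions $M(u+b)$ and $N(u+b)$ are constant multiples of $e^{\eta(b)u}M(u)$ and $e^{\eta(b)u}N(u)$. Moreover $s(u+b)=\pm s(u)$, with the plus sign exactly when $b\in(1+i)\Lambda$. For $b\in\omega+\Lambda$, they are constant multiples of $e^{\eta(b)u}N(u)$ and $e^{\eta(b)u}M(u)$. The poles of $s$ are the points $\omega\alpha$ with $\alpha\in\Z[i]$ prime to $2$. The residue is $-i$ if $\alpha\equiv1\pmod 2$ and is $i$ otherwise.

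We will use four forms of Kronecker's theta quotient:
\begin{align*}
G(u;\mu)&:=\frac{M(u+\mu)}{N(u)N(\mu)}=\sum_{r\ge0}G_r(u)\frac{\mu^r}{r!},&
K_M(u;\mu)&:=\frac{M(u+\mu)}{M(u)M(\mu)},\\
T(u;\mu)&:=\frac{N(u+\mu)}{M(u)N(\mu)}=\sum_{r\ge0}T_r(u)\frac{\mu^r}{r!},&
K_N(u;\mu)&:=\frac{N(u+\mu)}{N(u)M(\mu)}.
\end{align*}
The exponents of $u$ occurring in $G_r$ and $T_r$ are congruent modulo $4$ to $1-r$ and $-1-r$ respectively. By \eqref{ode}, all derivatives of $s$, $Z$, $N$, $M$ and $G_r$ at $0$ are integers. The first identity below is a form of the three-term relation of Weierstrass, and the second expresses complex multiplication by $\theta:=i-1$.

\begin{lemma}\label{theta}
With $w=u+v$, we have
\begin{align}
G(v;\mu)T(u;\mu+\delta)&=G(w;\mu)K_M(u;\delta)+G(w;\mu+\delta)K_N(v;-\delta),\label{fay}\\
\theta\,T(\theta u;\delta)&=K_M(u;\bar\theta\delta)-K_N(u;\bar\theta\delta).\label{cm}
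\end{align}
\end{lemma}

\begin{proof}
Fix $w$, $\mu$ and a small $\delta\neq0$. Under $u\mapsto u+b$ with $b\in\Lambda$, every term of \eqref{fay} is multiplied by $e^{\eta(b)\delta}$, and every term of \eqref{cm} by $e^{\eta(b)\bar\theta\delta}$. A nonzero entire function with constant multipliers has the form $Ce^{cu}$, and no such function has these multipliers. It is therefore enough to compare residues.

Both sides of \eqref{fay} have residue $G(w;\mu)$ at $u=0$. Since $G(\omega+z;\mu)=-ie^{\eta(\omega)\mu}T(z;\mu)$, both sides, as functions of $v$, have residue $-ie^{\eta(\omega)\mu}T(w-\omega;\mu+\delta)$ at $v=\omega$. Both sides of \eqref{cm} have residue $1$ at $u=0$ and residue $-e^{\eta(\omega)\bar\theta\delta}$ at $u=\omega$.
\end{proof}

As $M(\delta)=\delta+O(\delta^5)$, the coefficients of $\delta^0\mu^0$ and $\delta\mu^d/d!$ in \eqref{fay} give
\begin{equation}\label{fay0}
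s(v)T_0(u)=s(w)\frac{M'}{M}(u)+s(w)Z(v)-G_1(w)
\end{equation}
and
\begin{multline}\label{fay1}
\sum_{r=0}^d\binom drG_r(v)T_{d+1-r}(u)=\frac12G_d(w)\Bigl(\frac{M''}{M}(u)-\frac{N''}{N}(v)\Bigr)\\
+G_{d+1}(w)Z(v)-\frac12G_{d+2}(w).
\end{multline}
Similarly, for $0\le q\le3$, \eqref{cm} gives
\begin{equation}\label{cmq}
\theta\,T_q(\theta u)=\bar\theta^{\,q}e_q(u),\qquad e_q:=\frac1{q+1}\Bigl(\frac{M^{(q+1)}}{M}-\frac{N^{(q+1)}}{N}\Bigr).
\end{equation}
From $M=sN$ and \eqref{ode} we find $e_0=s'/s$ and
\begin{equation}\label{eq}
\begin{gathered}
e_1=e_0Z-s^2,\qquad e_2=e_0Z^2-2s^2Z-ss',\\
e_3=e_0Z^3-3s^2Z^2-3ss'Z-s'^2.
\end{gathered}
\end{equation}

It is well known that Kronecker's function generates Hecke $L$-values (see \cite{BK}). We need the following case.

\begin{lemma}\label{Lvalues}
Let $n\equiv2\pmod4$ and $n\ge2r+2$. Then
\[
[u^{n-r-1}]G_r=2^{3-r}(-4)^{\frac{n-2}{4}}\LL(n,r).
\]
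\end{lemma}

\begin{proof}
The residue of $G_r$ at $\omega\alpha$ is that of $s$ multiplied by $\eta(\omega\alpha)^r=(\pi\bar\alpha/2\omega)^r$. On the boundaries of the squares with corners $l\varpi(\pm1\pm i)$, $l\ge1$, we have $G_r(u)=O(|u|^r)$. Integrating $u^{r-n}G_r(u)$ around them and letting $l\to\infty$, we obtain
\[
[u^{n-r-1}]G_r=i\Bigl(\frac\pi2\Bigr)^r\omega^{-n}\sum_\alpha\pm\frac{\bar\alpha^{\,n}}{|\alpha|^{2(n-r)}}=4i\Bigl(\frac\pi2\Bigr)^r\omega^{-n}L_n(n-r),
\]
with the plus sign for $\alpha\equiv1\pmod 2$. The last step is also valid for $n=2r+2$. Indeed, pairing neighbouring terms shows that $\sum\pm\bar\alpha^n|\alpha|^{-2z}$, summed over these squares, converges locally uniformly for $\operatorname{Re}z>\frac{n+1}2$. Finally, $\omega^2=i\varpi^2/2$.
\end{proof}

\section{Proof of Theorem \ref{exact}}

As in \cite{MO} and \cite{Li}, we deform the summand. Let
\[
a_k(y):=(-1)^kc_k^3\,\frac{(\hf+y)_k(\hf-y)_k}{(1+y)_k(1-y)_k},
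\]
and put
\[
P:=4k+1,\qquad P^*:=\hf P\,(P^2+1-8y^2),\qquad Q(k):=k^3(k^2-y^2).
\]
At $y=0$, the products $Pa_k$ and $P^*a_k$ are the summands of $S$ and $S^*$. We often omit $y$ from the notation. Define
\[
\partial f(k):=-Q(k+\hf)f(k+1)-Q(k)f(k).
\]
Since $Q(k+1)a_{k+1}=-Q(k+\hf)a_k$, we have
\begin{equation}\label{tele}
\sum_{k=0}^{n-1}a_k\,\partial f(k)=Q(n)a_nf(n).
\end{equation}
We will use one identity of Wilf--Zeilberger type (compare \cite{Zu}). With
\[
R(k,y):=\frac{(k+y+\frac12)(k-y)}{(k-y-\frac12)(k+y+1)}=\frac{y}{y+1}\,\frac{a_k(y+1)}{a_k(y)},
\]
it reads
\begin{equation}\label{wz}
P^*+(2y+1)^2PR=-16\,\partial\,\frac{1}{(k+y)(k-y-\frac12)},
\end{equation}
and is checked by clearing denominators.

The plan is to sum the series in blocks of $p$ terms and to reduce each block modulo the image of $\partial$, in analogy with Dwork's treatment of differential equations. Terminating sums then identify the remainder. For a half-integer $y=\pm(j+\frac12)$ with $j\ge0$, we have $a_k(y)=0$ when $k>j$, and we set $\langle V\rangle_y:=\sum_{k\ge0}V(k,y)a_k(y)$. The values of $\langle P\rangle_y$ below also follow from Whipple's formulae; compare \cite[\S3]{Li}.

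\begin{lemma}\label{terminating}
Let $y=j+\frac12$ with $j\ge0$. Then
\[
\bigl(\langle P\rangle_y,\langle P^*\rangle_y\bigr)=
\begin{cases}(2yc_l^2,\ 0)&\text{if } j=2l,\\ (0,\ -32yl^2c_l^2)&\text{if } j=2l-1.\end{cases}
\]
\end{lemma}

\begin{proof}
Put $\sigma(y):=\langle P\rangle_y/y$, an odd function. Multiply \eqref{wz} by $a_k(y)/y$, sum over $k<n$ for a large $n$, and let $y$ tend to $\pm(j+\frac12)$. By \eqref{tele} we get
\[
-\langle P^*\rangle_y/y=(2y+1)^2\sigma(y+1)=(2y-1)^2\sigma(y-1).
\]
Taking $y=\frac12$ gives $\sigma(\frac32)=0$. As $\sigma(\frac12)=2$, the lemma follows by induction.
\end{proof}

Let $X:=pk$, $Y:=py$ and $\OO:=\Z_p[[X,Y]]$. We identify elements of $\OO$ with the functions of $(k,y)\in\Z_p^2$ which they define. The ring $\OO$ is stable under $k\mapsto a\pm k$ for $a\in\Z_p$.

\begin{lemma}\label{division}
Every element of $\OO$ can be written uniquely as $U+p^5\partial f$, where $U,f\in\OO$ and $U$ has degree at most $4$ in $k$.
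\end{lemma}

\begin{proof}
The operator $p^5\partial$ preserves $\OO$, and modulo $p$ it is multiplication by $-2X^3(X^2-Y^2)$. By Weierstrass division in $\F_p[[X,Y]]$, the map $(U,f)\mapsto U+p^5\partial f$ is bijective modulo $p$. Its source and target are $p$-adically complete and torsion-free, so it is bijective.
\end{proof}

Let
\[
\phi(z):=\frac{\Gamma_p(\frac12+z)}{\Gamma_p(1+z)},\qquad
\Phi(z):=\prod_e\frac{\phi(z+e)}{\phi(e)},
\]
where $e$ runs through the five values $0,0,0,Y,-Y$. Let $k$ and $j$ be integers with $|j|\le h$ and $pk+j\ge0$, and let $y\in\Z_p$ not be a nonzero integer. By \eqref{poch},
\begin{equation}\label{shift}
\begin{aligned}
c_{pk+j}&=\frac{\phi(pk+j)}{\phi(0)}\,c_k\cdot\begin{cases}1&\text{if } j\ge0,\\ pk&\text{if } j<0,\end{cases}\\
a_{pk+j}(py)&=(-1)^j\Phi(pk+j)\,a_k(y)\cdot\begin{cases}1&\text{if } j\ge0,\\ p^5Q(k)&\text{if } j<0.\end{cases}
\end{aligned}
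\end{equation}
Let $V$ be $P$ or $P^*$. Denote by $\Psi^+(k)$ and $\Psi^-(k)$ the sums of $(-1)^jV(pk+j,py)\Phi(pk+j)$ over $0\le j\le h$ and over $-h\le j\le-1$ respectively. Both lie in $\OO$ by Lemma \ref{gamma}. Using Lemma \ref{division}, write
\begin{equation}\label{psi}
\Psi_V(k):=\Psi^+(k)-p^5Q(k+\hf)\Psi^-(k+1)=U_V+p^5\partial f_V.
\end{equation}
By \eqref{shift},
\begin{equation}\label{block}
a_k(y)\Psi_V(k)=\sum_{j=0}^{p-1}V(pk+j,py)\,a_{pk+j}(py).
\end{equation}
Hence \eqref{tele} gives
\begin{equation}\label{frob}
\sum_{k=0}^{pn-1}V(k,py)a_k(py)=\sum_{k=0}^{n-1}U_V(k,y)a_k(y)+p^5Q(n)a_n(y)f_V(n).
\end{equation}
It remains to find $U_V$. Put
\[
\Omega(Y):=\Gamma_p(\tfrac14+\tfrac Y2)^2\,\Gamma_p(\tfrac14-\tfrac Y2)^2=\phi(\tfrac Y2-\tfrac14)^2\in\Z_p[[Y]]^\times.
\]

\begin{prop}\label{remainder}
We have $f_V(k)-\Psi^-(k)=f_V(\frac12-k)$. Moreover,
\begin{align*}
U_P&=-p\,\Omega(Y)P&&\text{if } p\equiv1\pmod4,\\
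U_P&=-\tfrac{p^3}{16}\Omega(Y)P^*,\quad U_{P^*}=-16p\,\Omega(Y)^{-1}P&&\text{if } p\equiv3\pmod4.
\end{align*}
\end{prop}

\begin{proof}
Let $z\equiv j\pmod p$. By \eqref{reflect}, $\Phi(-\frac12-z)$ equals $(-1)^h\Phi(z)$ if $0\le j\le h$, and equals $(-1)^{h+1}\Phi(z)$ if $-h\le j\le-1$. Also $V(-\frac12-z)=-V(z)$. The substitutions $j\mapsto h-j$ and $j\mapsto-h-1-j$ therefore give
\[
\Psi^+(-\hf-k)=-\Psi^+(k),\qquad\Psi^-(\hf-k)=-\Psi^-(k).
\]
As $Q$ is odd, it follows that $\Psi_V(k)+\Psi_V(-\frac12-k)=p^5\partial\Psi^-(k)$. For any $f$ we have $(\partial f)(-\frac12-k)=-\partial\tilde f(k)$, where $\tilde f(k):=f(\frac12-k)$. The uniqueness in Lemma \ref{division} now yields the first assertion, together with $U_V(-\frac12-k)=-U_V(k)$.

Thus $U_V$ is an odd polynomial in $4k+1$, and $U_V=\xi(y)P+\xi^*(y)P^*$ with $\xi$ and $\xi^*$ continuous on $\Z_p$. Taking $y=j+\frac12$ and $n>j$ in \eqref{frob}, we get
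\[
\langle V\rangle_{py}=\xi(y)\langle P\rangle_y+\xi^*(y)\langle P^*\rangle_y .
\]
Here $py=(pj+h)+\frac12$. The even and the odd $j\ge0$ are both dense in $\Z_p$, so Lemma \ref{terminating} determines $\xi$ and $\xi^*$. We use \eqref{shift} and $\phi(0)^2=(-1)^{h+1}$.

If $p\equiv1\pmod4$ and $V=P$, then odd $j$ give $\xi^*=0$. For $j=2l$ we have $pl+m=\frac Y2-\frac14$, and $\xi=p\,c_{pl+m}^2/c_l^2=-p\,\Omega(Y)$.

If $p\equiv3\pmod4$ and $V=P$, then even $j$ give $\xi=0$. For $j=2l-1$ we have $pl-m-1=\frac Y2-\frac14$, and $\xi^*=-p\,c_{pl-m-1}^2/(16l^2c_l^2)=-\frac{p^3}{16}\Omega(Y)$.

If $p\equiv3\pmod4$ and $V=P^*$, then odd $j$ give $\xi^*=0$. For $j=2l$, put $l':=pl+m+1=\frac Y2+\frac14$. Then
\[
\xi=-16p\,l'^2\phi(l')^2=-16p\,\Gamma_p(\hf+l')^2/\Gamma_p(l')^2=-16p/\Omega(Y).\qedhere
\]
\end{proof}

Now put $y=0$, and let $F$ and $F^*$ be $f_P$ and $f_{P^*}$, viewed as series in $X$. For $x=n$, Theorem \ref{exact} is \eqref{frob}. For $x=n-\frac12$ we must remove the last $h$ terms on the left of \eqref{frob}. By \eqref{shift} their sum is $p^5Q(n)a_n\Psi^-(n)$, so removing them replaces $f_V(n)$ by $f_V(\frac12-n)=f_V(-x)$. This proves Theorem \ref{exact}.\qed

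\section{Proofs of Theorems \ref{main} and \ref{tower}}

Let $p\ge7$. We have $S(\frac12)=S^*(\frac12)=1$ and, if $q\ge1$ is a power of $p$,
\[
E(q/2)=-\frac{q^5}{32}\prod_{0<j<q/2}\Bigl(1-\frac q{2j}\Bigr)^5\equiv-\frac{q^5}{32}\pmod{pq^5}.
\]
Apply Theorem \ref{exact} with $x=p^{r-1}/2$ and, when $p\equiv3\pmod4$ and $r\ge2$, also its last formula with $x=p^{r-2}/2$. Both theorems then follow once we show that
\begin{equation}\label{goal}
F(0)\equiv32\lambda_p,\qquad F^*(0)\equiv32\lambda_p^*\pmod p,
\end{equation}
where the second congruence concerns only $p\equiv3\pmod4$. Let $\kappa,\kappa^*\in\F_p$ be the residues of $F(0)$ and $F^*(0)$. We express them first as finite sums, then as Taylor coefficients of lemniscatic integrals, and finally as $L$-values.

We work over $\F_p$, where $\frac12=h+1=-h$. The polynomial $\beta(X):=(1+X)_h/h!$ satisfies
\begin{gather}
(X+1)\beta(X+1)=(X+\hf)\beta(X),\qquad\beta(X)\beta(-X)=1-X^{p-1},\label{beta1}\\
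(X+\hf)\beta(X)\beta(X+\hf)=X\beta(X)\beta(X-\hf)=(-1)^{h+1}(X^p-X),\label{beta2}
\end{gather}
and $\beta(-\frac12-X)=(-1)^h\beta(X)$. Define
\begin{gather*}
\Pi(X,Y):=\beta(X)^3\beta(X+Y)\beta(X-Y),\\
\NN_V(X,Y):=\sum_{j=0}^{p-1}(-1)^jV(X+j,Y)\,\Pi(X+j,Y).
\end{gather*}
Let $\nu(Y):=[X^3]\NN_P$ and $\nu^*(Y):=[X^3]\NN_{P^*}$. These are even polynomials, and $\deg\nu\le p-1$. By \eqref{shift} and \eqref{block},
\[
\Psi_V=\Phi(X)\sum_{j=0}^{p-1}(-1)^jV(X+j,Y)\prod_e\frac{(\frac12+e+X)_j}{(1+e+X)_j}.
\]
So Lemma \ref{gamma} and \eqref{beta1} show that $\Psi_V$ reduces modulo $p$ to $\NN_V$, up to terms of total degree at least $p-1\ge6$. The three remainders in Proposition \ref{remainder} reduce to $-4X\Omega$, $(XY^2-2X^3)\Omega$ and $-64X/\Omega$, while $p^5\partial f_V$ reduces to $-2X^3(X^2-Y^2)f_V$. Comparing the coefficients of $X^3$ and $X^3Y^2$ in \eqref{psi}, we obtain
\begin{equation}\label{kappa1}
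2\kappa=[Y^2]\nu
\end{equation}
if $p\equiv1\pmod4$, and
\begin{equation}\label{kappa3}
\nu(0)=-2\Omega(0),\qquad2\kappa=[Y^2](\nu+2\Omega),\qquad2\kappa^*=[Y^2]\nu^*
\end{equation}
if $p\equiv3\pmod4$.

By \eqref{beta1}, $\Pi(X,Y+1)=R(X,Y)\Pi(X,Y)$, and the right side of \eqref{wz} at $(X,Y)$, multiplied by $\Pi(X,Y)$, is $g(X)+g(X+1)$ with
\[
g(X)=\frac{16X^3(X-Y)\,\Pi(X,Y)}{X-Y-\frac12}.
\]
The alternating sum over $p$ consecutive shifts of $X$ is $2g(X)$. Taking the coefficient of $X^3$ gives
\begin{equation}\label{nustar}
\nu^*(Y)+(2Y+1)^2\nu(Y+1)=\frac{32(Y-Y^p)}{Y+\frac12}.
\end{equation}
Put $\rho_k:=k!/(\frac32)_k=1/((2k+1)c_k)$.

\begin{lemma}\label{nu}
We have
\[
\nu(Y)=8(Y-Y^p)\sum_{k=0}^{h-1}\frac{\rho_k^2}{2k+\frac32-Y}.
\]
\end{lemma}

\begin{proof}
Subtracting from \eqref{nustar} the same equation for $-Y$, we get
\[
(2Y+1)^2\nu(Y+1)-(2Y-1)^2\nu(Y-1)=\frac{32(Y^p-Y)}{Y^2-\frac14}.
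\]
The right side is $-32$ at $Y=\frac12$ and vanishes on $\F_p\setminus\{\pm\frac12\}$. Hence $\nu(2k+\frac32)=-8\rho_k^2$ for $0\le k<h$, and $\nu(2k+\frac12)=c_k^2\,\nu(\frac12)$ for $0\le k\le h$. These points exhaust $\F_p$. By Lagrange interpolation, it remains to show that $\nu(\frac12)=0$.

Consider
\begin{gather*}
\Theta(X,Y):=\frac{(4X+1)\beta(X+Y)\beta(X-Y)}{X(X+\frac12)\beta(X)},\\
W(X,Y):=X\sum_{j=0}^{p-1}(-1)^j\Theta(X+j,Y).
\end{gather*}
As a function of $X$, $\Theta$ has at most simple poles, located at $-l$ for $0\le l\le h+1$. Call the residues $r_l$. Then $W$ is a power series in $X$ and $Y^2$, and $\nu(\frac12)=[X^2]W(X,0)$ by \eqref{beta2}. The symmetry $\Theta(-\frac12-X,Y)=(-1)^{h+1}\Theta(X,Y)$ gives $r_{h+1-l}=(-1)^hr_l$, so $\sum_l(-1)^lr_l=0$. Thus
\[
W(0,Y)=r_0-\sum_{l=1}^{h+1}(-1)^lr_l=2r_0=4(1-Y^{p-1}).
\]
Next, $\Theta(Y+j,Y)=0$ for $h<j<p$. For $0\le j\le h$, the quotient $(-1)^j\Theta(Y+j,Y)/\Theta(Y,Y)$ is the summand of \eqref{whipple} with $a=\frac12+2Y$, $b=Y$ and $n=h$. So by \eqref{whipple} and \eqref{beta2},
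\[
W(Y,Y)=\frac{(4Y+1)\beta(2Y)\beta(2Y+\frac12)}{(Y+\frac12)\beta(Y)\beta(Y+\frac12)}=4.
\]
The two evaluations show that the coefficients of $Y^2$ and $X^2$ in $W$ both vanish.
\end{proof}

Define
\[
D:=\sum_{k=0}^{m-1}\frac{\rho_k^2}{(4k+3)^2},\qquad
H:=\sum_{k=0}^{m-1}\frac1{(4k+3)^2},\qquad
D^*:=\sum_{k=1}^{m-1}\frac{\rho_{k-1}\rho_k}{(4k+1)^2}.
\]

\begin{lemma}\label{sums}
If $p\equiv1\pmod4$, then $\kappa=32D$. If $p\equiv3\pmod4$, then
\[
\kappa=32D-\frac{128H}{c_m^2},\qquad\kappa^*=32D^*+\frac{32}{3c_m^2}-160.
\]
\end{lemma}

\begin{proof}
From $c_{h-k}=(-1)^hc_k$ we get $\rho_{h-1-k}^2=\rho_k^2$. So Lemma \ref{nu} gives
\[
[Y^2]\nu=32\sum_{0\le k<h,\ 4k+3\ne p}\frac{\rho_k^2}{(4k+3)^2}=64D.
\]
With \eqref{kappa1}, this settles the case $p\equiv1\pmod4$.

Let $p=4m+3$, so that $\rho_m=-2/c_m$. By Lemma \ref{nu}, $\nu(0)=-8\rho_m^2$, and thus $\Omega(0)=16/c_m^2$ by \eqref{kappa3}. Since $\frac14\equiv m+1\pmod p$, Lemma \ref{gamma} and \eqref{reflect} give
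\[
\Omega(Y)=\Omega(0)\prod_{j=1}^m\Bigl(1-\frac{Y^2}{4j^2}\Bigr)^2+O(Y^{p-1}).
\]
As $\sum_{j=1}^mj^{-2}=16H$, we have $[Y^2]\Omega=-128H/c_m^2$, and \eqref{kappa3} gives $\kappa$.

By \eqref{kappa3}, \eqref{nustar} and Lemma \ref{nu},
\[
\kappa^*=-64-16\sum_{k=0}^{h-1}\frac{(8k+3)\rho_k^2}{(4k+1)^2}.
\]
The term with $k=0$ is $3$. For $1\le k\le m$, the terms with indices $k$ and $h-k$ add up to
\[
\frac{(8k+3)\rho_k^2-(8k+1)\rho_{k-1}^2}{(4k+1)^2}=(4k-1)\rho_{k-1}^2-(4k+3)\rho_k^2-\frac{2\rho_{k-1}\rho_k}{(4k+1)^2}.
\]
Since $\rho_{m-1}\rho_m/(4m+1)^2=1/(3c_m^2)$, the whole sum is $6-2D^*-2/(3c_m^2)$.
\end{proof}

We return to the functions of Section 2. Write $\int f$ for $\int_0^uf$. Let $\{f\}\in\F_p$ be the residue of $[u^{p-1}]f$, whenever this coefficient is $p$-integral. If $f$ and $g$ vanish at $0$ and have $p$-integral coefficients in all degrees below $p$, then $[u^p](fg)$ is $p$-integral, and so
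\begin{equation}\label{parts}
\{f'g\}=-\{fg'\}.
\end{equation}
In particular, for $n\ge1$, $\{s^ns'\}$ is $1$ if $n=p-1$ and is $0$ otherwise. Put $A:=\int s$ and $B:=\int A$.

\begin{lemma}\label{integrals}
If $p\equiv1\pmod4$, then $c_m\kappa=64\{u^2Be_0\}$. If $p\equiv3\pmod4$, then
\[
c_m\kappa=128\{uBe_1\},\qquad c_m\kappa^*=64\{Ae_3-e_2\textstyle\int G_1\}.
\]
\end{lemma}

\begin{proof}
By \eqref{ode},
\begin{equation}\label{rec}
(s^ns')'=ns^{n-1}-(n+2)s^{n+3}.
\end{equation}
This gives $A=\frac12s'\sum_{k\ge0}\rho_ks^{4k+2}$. With $C:=\int Be_0$, $B^*:=\int As^2$ and $C^*:=\int B^*e_0$, we therefore have
\[
B=\sum_{k\ge0}\frac{\rho_ks^{4k+3}}{2(4k+3)},\quad
C=\sum_{k\ge0}\frac{\rho_ks^{4k+3}}{2(4k+3)^2},\quad
C^*=\sum_{k\ge1}\frac{\rho_{k-1}s^{4k+1}}{2(4k+1)^2}.
\]
Let $\Xi:=u$ if $p\equiv1\pmod4$ and $\Xi:=Z$ otherwise, so that $\Xi'=s^{p-1-4m}$. Put $J_k:=\{\Xi s^{4k+3}\}$. Then $J_k=0$ for $k\ge m$. By \eqref{parts} and \eqref{rec}, $4kJ_{k-1}-(4k+2)J_k$ is $0$ for $1\le k<m$ and is $-1$ for $k=m$. Hence
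\begin{equation}\label{mom1}
\{\Xi s^{4k+3}\}=-\hf c_m\rho_k\qquad(0\le k<m).
\end{equation}
For $p\equiv3\pmod4$, the same argument, starting from $\{us^{p-2}\}=1$, gives
\begin{equation}\label{mom2}
\{us^{4k+1}\}=c_k/c_m\qquad(0\le k\le m),
\end{equation}
and the left side vanishes for $k>m$.

If $p\equiv1\pmod4$, then $\{u^2Be_0\}=-2\{uC\}=\frac12c_mD$. If $p\equiv3\pmod4$, then by \eqref{eq}, \eqref{mom1}, \eqref{mom2} and the relation $(2k+2)\rho_kc_{k+1}=1$,
\[
\{uBe_1\}=\{uZC'\}-\{us^2B\}=-\{ZC\}-\{us^2(B+C)\}=\frac{c_mD}4-\frac H{c_m}.
\]
Finally, $G_1=s'+sZ$, so $\int G_1=s+AZ-B^*$. Using \eqref{ode} and \eqref{eq} we find
\begin{multline*}
Ae_3-e_2{\textstyle\int}G_1=B^*e_0Z^2+5s^3Z-\tfrac16A\\
+\bigl(\tfrac{11}{18}s^3-(B^*+s)Z^2-As^2Z-\hf B^*s^2-\tfrac56Ass'\bigr)'.
\end{multline*}
The derivative contributes nothing, by \eqref{parts}. For the other terms we have
\begin{gather*}
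\{B^*e_0Z^2\}=-2\{C^*s^2Z\}=\hf c_mD^*,\\
\{s^3Z\}=-\hf c_m,\qquad\{A\}=-\{us\}=-1/c_m.
\end{gather*}
Comparison with Lemma \ref{sums} gives all three formulae.
\end{proof}

Since $(1+i)^4=-4$, we have $(-4)^m\equiv1\pmod p$ if $p\equiv1\pmod4$, and $(-4)^{m+1}\equiv2\pmod p$ if $p\equiv3\pmod4$. So by Lemma \ref{Lvalues},
\[
[u^{p-5}]G_1\equiv-2c_m\lambda_p\pmod p
\]
in the first case, and
\[
[u^{p-4}]G_2\equiv-c_m\lambda_p,\qquad[u^{p-2}]G_4\equiv2c_m\lambda_p^*\pmod p
\]
in the second. In view of Lemma \ref{integrals}, the next proposition establishes \eqref{goal}, and with it Theorems \ref{main} and \ref{tower}.

\begin{prop}
The following equalities hold in $\F_p$. If $p\equiv1\pmod4$, then $4\{u^2Be_0\}=-[u^{p-5}]G_1$. If $p\equiv3\pmod4$, then
\[
4\{uBe_1\}=-[u^{p-4}]G_2,\qquad4\{Ae_3-e_2{\textstyle\int}G_1\}=[u^{p-2}]G_4.
\]
\end{prop}

\begin{proof}
Let $\chi:\Z[i]/(p)\to\F_p$ be the linear map $a+bi\mapsto a+(-1)^hb$. Its kernel is spanned by $\theta^p=i^p-1$. For a power series $f(v,w)$, let $\bar f$ be the reduction modulo $p$ of its homogeneous part of degree $p-2$. This part is $p$-integral for all the series below, because $M$, $N$ and their derivatives have $p$-integral coefficients in degrees less than $p$. Integrating term by term, define
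\[
I(f):=\chi\Bigl(\int_1^i\bar f(1,w)\,dw\Bigr).
\]
With $u=w-v$ and $a+b=p-2$, we have
\begin{gather*}
I(v^aw^b)=\frac{\chi(i^{b+1}-1)}{b+1},\qquad I(v^au^b)=\frac{\chi(\theta^{b+1})}{b+1},\\
I(w^au^b)=\frac{\chi(i^{a+1}\theta^{b+1})}{b+1}.
\end{gather*}
The last formula holds because, for $v=1$, the polynomial $w^{a+1}u^{b+1}-u^p$ has degree less than $p$ and derivative $(b+1)w^au^b$. As $\theta^4=-4$, we conclude that
\begin{equation}\label{vanish}
\begin{aligned}
I(w^au^b)&=0&&\text{if } a\equiv3\pmod4,\\
I(v^aw^b)&=0&&\text{if } b\equiv3\text{ or }p-1\pmod4.
\end{aligned}
\end{equation}

Next let $a+b=p-4$ with $a\equiv1\pmod4$. Then $\chi(\theta^{b+1})=0$, and $\theta^2+2\theta+2=0$ gives $\chi(\theta^{b+3})=-2\chi(\theta^{b+2})$. Expanding $w^2=(v+u)^2$, we get
\[
I(w^2v^au^b)=\frac{2\chi(\theta^{b+2})}{(b+2)(b+3)}=\frac{2\chi(\theta^{b+2})}{(a+1)(a+2)}.
\]
Since $B$ is the second integral of $s$, it follows for $\tau=uT_0$ and $\tau=T_1$ that
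\begin{equation}\label{left}
I\bigl(w^2s(v)\tau(u)\bigr)=2\chi\bigl([u^{p-2}]\,\theta^2\tau(\theta u)B(u)\bigr).
\end{equation}

Let $p\equiv1\pmod4$. Multiply \eqref{fay0} by $uw^2$ and apply $I$. By \eqref{left} and \eqref{cmq}, the left side becomes $2\chi(\theta^2)\{u^2Be_0\}=-4\{u^2Be_0\}$. On the right, write $u=w-v$ in the last two terms. By \eqref{vanish}, only $vw^2G_1(w)$ contributes. As $I(vw^{p-3})=1$, the result is $[u^{p-5}]G_1$.

Let $p\equiv3\pmod4$. Multiply the case $d=0$ of \eqref{fay1} by $w^2$ and apply $I$. The left side becomes $2\chi(\theta\bar\theta)\{uBe_1\}=4\{uBe_1\}$. By \eqref{vanish}, only the last term on the right contributes. As $I(w^{p-2})=2$, the result is $-[u^{p-4}]G_2$.

Finally, apply $I$ to the case $d=2$ of \eqref{fay1}. As before, the right side becomes $-[u^{p-2}]G_4$. When $a+b=p-2$ we have $b+1=-(a+1)$ in $\F_p$, so \eqref{cmq} gives
\[
I\bigl(G_r(v)T_q(u)\bigr)=-\chi(\bar\theta^{\,q})\{e_q{\textstyle\int}G_r\}\qquad(1\le q\le3).
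\]
The values of $\chi(\bar\theta^{\,q})$ for $q=1,2,3$ are $0$, $-2$ and $4$. So the left side becomes $-4\{Ae_3-e_2\int G_1\}$, as required.
\end{proof}

\end{document}
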